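\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}

\title{Divergence of the Spin-Wave Expansion:\\ Large Order Asymptotics for the Classical XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of the classical XY model on $\Z^d$ has an expansion in powers of the temperature, which was shown to be asymptotic by Bricmont, Fontaine, Lebowitz, Lieb and Spencer. We prove that this series diverges in every dimension $d\ge2$. Its $n$-th coefficient is asymptotic to $A_d\,(n-1)!\,(4d)^{-n}$, with an explicit $A_d>0$. The Borel transform has a logarithmic singularity at $4d$, the energy of one reversed spin.
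\end{abstract}

\noindent\textbf{Keywords:} XY model, spin waves, divergent series, large order behavior, Borel transform, cluster expansion.

\section{Introduction}

Our subject is the growth of the coefficients in the low temperature expansion of the simplest lattice model with a continuous symmetry.

The XY model, or plane rotator, attaches an angle $\theta_x$ to each site of $\Z^d$. Its free energy at temperature $T$, in units of $-T$, is
\[
P(T)=\lim_{\Lambda\uparrow\Z^d}\frac1{|\Lambda|}\log\int
\exp\Big(\frac1T\sum_{\{x,y\}\subset\Lambda,\ |x-y|=1}\big(\cos(\theta_x-\theta_y)-1\big)\Big)\prod_{x\in\Lambda}\frac{d\theta_x}{2\pi},
\]
where the limit is taken along cubes. Expanding the cosine about its maximum produces the spin-wave expansion
\begin{equation}\label{series}
\tfrac12\log T+c_0+\sum_{n\ge1}c_nT^n .
\end{equation}
By a theorem of Bricmont, Fontaine, Lebowitz, Lieb and Spencer \cite{BFLLS} from 1981, this series is asymptotic to $P(T)$ as $T\to0^+$ (see Theorem \ref{BF} below). Giuliani and Ott \cite{GO} extended their method to correlations of $O(N)$ models in dimensions $d\ge3$.

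These results leave open whether \eqref{series} converges. Since Dyson \cite{Dyson}, perturbation series have been expected to diverge, and Lipatov \cite{Lipatov} predicted that their growth is governed by a nontrivial critical point of the action. For finite-dimensional integrals this principle is well understood \cite{BH}. For polynomial interactions, divergence was proved by Jaffe \cite{Jaffe}. Lipatov's growth rate was established by Spencer \cite{Spencer} for the lattice $\phi^4$ model, and then in \cite{Breen,MR} for continuum models. These proofs rely on the fact that all Feynman graphs of a given order have the same sign.

The XY model lacks this property. The Taylor coefficients of the cosine alternate, and the covariance of the gradient field takes both signs, so a lower bound on $|c_n|$ has to survive cancellations among factorially many graphs. In addition, the field is massless and its covariance is not summable. Even Dyson's heuristic is delicate when the spins are compact; see \cite{Meurice}. To our knowledge, divergence of \eqref{series} has not been proved in any dimension $d\ge2$.

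\subsection{Review of the main results}
For $d\ge2$, let
\begin{equation}\label{lam}
\lambda=\int_{[-\pi,\pi]^d}\frac{\sin^2\omega_1}{\sum_{j=1}^d(1-\cos\omega_j)}\,\frac{d\omega}{(2\pi)^d},
\qquad \lambda'=\frac{1-d\lambda}{d-1}.
\end{equation}
Both numbers lie in $(0,1/2)$. We will prove (Theorem \ref{main}) that
\begin{equation}\label{Ad}
\lim_{n\to\infty}\frac{(4d)^n\,c_n}{(n-1)!}=A_d:=\frac1\pi\,(1-2\lambda)^{-d/2}\,(1-2\lambda')^{-(d-1)/2}.
\end{equation}
For example, $A_2=(4-\pi)^{-1}(3-8/\pi)^{-1/2}\approx1.73$. Thus \eqref{series} diverges for every $T\ne0$, its coefficients are eventually positive, and it is not Borel summable in the classical sense (Corollary \ref{borel}).

The number $4d$ is the energy needed to reverse one spin in an aligned configuration, and $A_d$ comes from the Hessian of the energy at that saddle point. The central step (Theorem \ref{key}) is a sharp lower bound for the modulus of the action on a complex circle, uniform in the number of variables. It shows that no other configuration contributes at the same order.

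\subsection{Organization of the paper}
Section \ref{sec:prel} defines the coefficients and recalls two standard expansions. Section \ref{sec:cov} contains inequalities for the covariance of the gradient field, which lead in Section \ref{sec:circle} to the bound on the action. In Section \ref{sec:finite} we estimate the contribution of a finite set of bonds. In Section \ref{sec:infinite} we sum these contributions and prove \eqref{Ad}. Section \ref{sec:borel} concerns the Borel transform.

\section{Preliminaries}\label{sec:prel}

We fix $d\ge2$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. We write $|v|$ and $|v|_1$ for the $\ell^2$ and $\ell^1$ norms of a vector, and $|a|$ for the sum of the entries of a multi-index. Series in $T$ are formal, and $[T^j]$ extracts a coefficient. Let
\[
w_j=(j-1)!\,(4d)^{-j},\qquad j\ge1 .
\]

A \emph{bond} is a pair of neighboring sites, oriented in the positive coordinate direction. A \emph{star} is the set of $2d$ bonds that contain a given site. The gradient $\nabla$ maps functions of sites to functions of bonds, and $-\Delta=\nabla^*\nabla$. The operator $K_m=\nabla(-\Delta+m^2)^{-1}\nabla^*$ has the matrix symbol
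\begin{equation}\label{symbol}
\frac{(\ee^{i\omega_j}-1)(\ee^{-i\omega_l}-1)}{\cE(\omega)+m^2},\qquad \cE(\omega)=2\sum_{j=1}^d(1-\cos\omega_j).
\end{equation}
For $m=0$ this symbol defines the orthogonal projection $K=K_0$ onto the closure of the range of $\nabla$. We have $0\le K_m\le K$ as quadratic forms. The gradient of the lattice heat kernel at time $t$ has $\ell^1$ norm at most $C(1+t)^{-1/2}$. Hence
\begin{equation}\label{l1}
\sum_f|K_m(e,f)|\le C\int_0^\infty\frac{\ee^{-m^2t}}{1+t}\,dt\le C\log(1/m),\qquad 0<m\le1/2 .
\end{equation}

Let
\[
V(x)=\frac1T\Big(\cos(\sqrt T x)-1+\frac{Tx^2}2\Big),\qquad g=\ee^{V}-1 .
\]
For $m>0$, let $\phi$ be the centered Gaussian field on bonds with covariance $K_m$, and put
\[
\Xi_\Lambda(\psi)=\E\exp\sum_{e\subset\Lambda}V(\phi_e+\psi_e),\qquad
P_m=\lim_{\Lambda\uparrow\Z^d}|\Lambda|^{-1}\log\Xi_\Lambda(0).
\]
Expectations and limits are taken coefficient by coefficient. Each coefficient of $P_m$ is a finite sum, over connected Feynman graphs, of integrals of products of the bounded functions \eqref{symbol} over a torus. Therefore
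\begin{equation}\label{cn}
c_n=\lim_{m\to0^+}[T^n]P_m
\end{equation}
exists and is the same sum with $m=0$. These are the coefficients of the usual perturbation series.

\begin{thm}[\cite{BFLLS}]\label{BF}
There is a constant $c_0$ such that, for every $N$,
\[
P(T)=\tfrac12\log T+c_0+\sum_{n=1}^Nc_nT^n+o(T^N),\qquad T\to0^+ .
\]
\end{thm}

This theorem only serves to identify the series. All our arguments start from \eqref{cn}.

For a finite nonempty set $S$ of bonds, let $\zeta(S;\psi)$ be the joint cumulant of the variables $g(\phi_e+\psi_e)$, $e\in S$. The tree formula of Brydges--Kennedy \cite{BK} and Abdesselam--Rivasseau \cite{AR} states that
\begin{equation}\label{tree}
\zeta(S;\psi)=\sum_{\cT}\prod_{\{e,f\}\in\cT}K_m(e,f)\int_{[0,1]^{\cT}}\E_s\prod_{e\in S}g^{(\deg e)}(\phi_e+\psi_e)\,ds .
\end{equation}
Here $\cT$ runs over trees with vertex set $S$. Under $\E_s$ the vector $\phi$ is centered Gaussian with covariance $s_{ef}K_m(e,f)$, where $s_{ee}=1$ and $s_{ef}$ is the minimum of $s_l$ over the edges $l$ of the path in $\cT$ from $e$ to $f$.

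Expanding $\prod_e(1+g)$ shows that $\Xi_\Lambda$ is the sum of $\prod_i\zeta(S_i;\psi)$ over families of disjoint sets of bonds in $\Lambda$. Its logarithm is therefore given by the Mayer series
\begin{equation}\label{mayer}
\log\Xi_\Lambda(\psi)=\sum_{r\ge1}\frac1{r!}\sum_{S_1,\dots,S_r}\varphi(S_1,\dots,S_r)\prod_{i=1}^r\zeta(S_i;\psi).
\end{equation}
Here $\varphi(S)=1$, and $|\varphi(S_1,\dots,S_r)|$ is at most the number of spanning trees of the intersection graph of $S_1,\dots,S_r$; see \cite{Brydges}. Only $r\le j$ contributes to the coefficient of $T^j$.

For a translation invariant function $u\ge0$ of sets of bonds, let $[\![u]\!]=\max_e\sum_{S\ni e}\ee^{|S|}u(S)$. We will use the standard bound
\begin{equation}\label{mayerbound}
\frac1{r!}\sum_{(S_1,\dots,S_r)/\Z^d}|\varphi(S_1,\dots,S_r)|\prod_{i=1}^ru_i(S_i)\le C^r\prod_{i=1}^r[\![u_i]\!],
\end{equation}
where the sum is over tuples modulo translation. To obtain it, fix a spanning tree and sum from its leaves, using $|S|^{\deg}\le\deg!\,\ee^{|S|}$. Then apply the following consequence of Cayley's formula:
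\begin{equation}\label{cayley}
\sum_{\text{trees on }\{1,\dots,r\}}\ \prod_{i=1}^r(\deg i)!\le C^r(r-1)! .
\end{equation}

\section{Covariance of the gradient field}\label{sec:cov}

From now on, $\alpha=4/11$. We call the unit vectors $\pm(2d)^{-1/2}\nabla\mathbf 1_{\{x\}}$ \emph{spikes}. A spike is supported on a star and is fixed by $K$.

\begin{lemma}\label{Klemma}
(i) The restriction of $K$ to a star has eigenvalues $1,\lambda,\lambda'$ with multiplicities $1,d,d-1$, and $0<\lambda'\le\lambda<\alpha$.

(ii) For every finitely supported $v$,
\begin{equation}\label{form}
\langle v,Kv\rangle\le\alpha|v|^2+\frac{1-\alpha}{2d}\,|v|_1^2 .
\end{equation}

(iii) Suppose that $v$ has exactly $2d$ nonzero entries, each of modulus $(2d)^{-1/2}$. If $v$ is not a spike, then $\langle v,Kv\rangle\le1-1/(8d)$.
\end{lemma}

\begin{proof}
(i) Orient the bonds of the star outwards. The diagonal entries of $K$ equal $1/d$. Let $\kappa_\parallel$ be the entry for two opposite bonds, and $\kappa_\perp$ the entry for two perpendicular ones. The constant vector has eigenvalue
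\begin{equation}\label{kirch}
1/d+\kappa_\parallel+2(d-1)\kappa_\perp=1 .
\end{equation}
Vectors that are odd under the exchange of opposite bonds have eigenvalue $1/d-\kappa_\parallel$, which is $\lambda$ by \eqref{symbol}. Even vectors with sum zero have eigenvalue $1/d+\kappa_\parallel-2\kappa_\perp$, which is $\lambda'$ because the trace is $2$.

With integrals taken against the normalized measure on the torus, \eqref{symbol} gives
\begin{align*}
\kappa_\parallel&=-\int\cos\omega_1\,\frac{2(1-\cos\omega_1)}{\cE(\omega)},\\
\kappa_\perp-\kappa_\parallel&=\int\frac{\cos\omega_1\cos\omega_2-\cos2\omega_1}{\cE(\omega)}
=\frac12\int_0^\infty \ee^{-dt}I_0(t)^{d-2}\big(I_1(t)^2-I_0(t)I_2(t)\big)\,dt .
\end{align*}
The first quantity is positive, since the fraction is a decreasing function of $\cos\omega_1$. The second is nonnegative by the Tur\'an inequality $I_1^2\ge I_0I_2$ for modified Bessel functions \cite{TN}. Hence $\lambda'=d\kappa_\parallel/(d-1)>0$ and $\lambda'\le\lambda$. By \eqref{lam}, $\lambda$ decreases with $d$. For $d=2$, integration over $\omega_2$ gives
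\[
\lambda=\frac1\pi\int_{-1}^1\sqrt{\frac{1+x}{3-x}}\,dx=1-\frac2\pi<\alpha .
\]

(ii) For fixed bonds $e,f$, the function $x\mapsto K(e+x,f)$ vanishes at infinity. By \eqref{symbol}, it is harmonic at $x$ unless $e+x$ and $f$ share a site. The maximum principle gives $|K(e,f)|\le\kappa_\perp$ for all perpendicular bonds.

Next let $e$ have direction $\mathsf e_1$, and let $h(x)=K(e+x,e)$. Then $h(0)=1/d$, $h(\pm\mathsf e_1)=-\kappa_\parallel$ and $-\Delta h(0)=2$. By symmetry, $h(\pm\mathsf e_j)=\kappa_\parallel/(d-1)$ for $j\neq1$. The maximum principle, applied outside the origin and its neighbors, gives $|h(x)|\le\kappa_\parallel$ for $x\ne0$.

Let $W_j$ be the sum of $|v_e|$ over bonds of direction $j$. Since $\sum_jW_j^2\ge|v|_1^2/d$ and $\kappa_\perp\ge\kappa_\parallel$,
\[
\langle v,Kv\rangle\le\lambda|v|^2+\kappa_\parallel\sum_jW_j^2+\kappa_\perp\sum_{j\ne l}W_jW_l
\le\lambda|v|^2+\frac{\kappa_\parallel+(d-1)\kappa_\perp}d\,|v|_1^2 .
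\]
By \eqref{kirch}, this is \eqref{form} with $\lambda$ in place of $\alpha$. A convex combination with the inequality $\langle v,Kv\rangle\le|v|^2$ gives \eqref{form}.

(iii) If $v$ has nonzero circulation around a unit square, then its inner product with some vector of norm $2$ in $\ker K$ is at least $(2d)^{-1/2}$. The bound follows. Otherwise $v=\nabla f$ for a finitely supported $f\ne0$. Every line parallel to an axis that meets the support of $f$ contains at least two bonds in the support of $v$. So there is just one such line in each direction, and $f$ is supported at a single site.
\end{proof}

\begin{defin}\label{adm}
A matrix $R$ indexed by a finite set $S$ of bonds is \emph{admissible} if $R_{ef}=s_{ef}K_m(e,f)$, where $m\ge0$ and $s_{ef}=\E\sigma_e\sigma_f\ge0$ for some random signs $(\sigma_e)_{e\in S}$. We write $L=R^{1/2}$. For a unit vector $u\in\R^S$, let
\[
y_e=\sqrt{2d}\,|(Lu)_e|,\qquad
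\nu=\sum_{e\in S}(Lu)_e^2\,\delta_{y_e}+(1-|Lu|^2)\,\delta_0,\qquad
D(u)=\int(y-1)^2\,\nu(dy).
\]
\end{defin}

The covariances in \eqref{tree} are admissible. Indeed, take $U$ uniform on $[0,1]$, keep the edges of $\cT$ with $s_l>U$, and give independent fair signs to the resulting components.

For admissible $R$ we have $0\le\langle v,Rv\rangle\le\E\langle\sigma v,K\sigma v\rangle$. Hence $R\le I$, $R_{ee}\le1/d$, and \eqref{form} holds with $R$ in place of $K$. In particular, $\nu$ is a probability measure on $[0,\sqrt2]$ and $D\le1$. The next lemma describes the directions in which $D$ is small.

\begin{lemma}\label{geom}
There is $D_0>0$, depending only on $d$, with the following property. If $D=D(u)\le D_0$, then there are a star $B\subset S$ and a vector $b$, with entries $\pm(2d)^{-1/2}$ on $B$ and $0$ elsewhere, such that
\[
\sum_{e\notin B}(Lu)_e^2\le4D,\qquad |u_\perp|^2\le5D,\qquad 1-s_{ef}\le80dD\quad(e,f\in B).
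\]
Here $u_\perp$ is the component of $u$ orthogonal to the nonzero vector $Lb$.
\end{lemma}

\begin{proof}
Let $B=\{e:y_e\ge1/2\}$, and let $b_e=(2d)^{-1/2}\operatorname{sgn}(Lu)_e$ on $B$. For every $e\in S$,
\[
((Lu)_e-b_e)^2\le4(Lu)_e^2(y_e-1)^2 .
\]
Thus $|Lu-b|^2\le4D$, which implies the first inequality. Also $1-D\le|Lu|^2\le1$. Since $|b|^2=|B|/(2d)$, we must have $|B|=2d$ when $D_0$ is small. It follows that $\langle Lb,u\rangle=\langle b,Lu\rangle\ge1-5D/2$. As $|Lb|\le1$, this gives the second inequality. It also gives
\[
1-5D\le|Lb|^2\le\E\langle\sigma b,K\sigma b\rangle .
\]
By Lemma \ref{Klemma} (iii), $\sigma b$ is a spike with probability at least $1-40dD>0$. So $B$ is a star. On that event $\sigma_e\sigma_f$ has a deterministic value for $e,f\in B$. Therefore $s_{ef}=|\E\sigma_e\sigma_f|\ge1-80dD$.
\end{proof}

\section{The action on a complex circle}\label{sec:circle}

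Let $a_k=1/(4k^2)$, and define the entire functions
\[
\gamma(z)=\frac{\sin^2(\pi\sqrt z/2)}z=\frac{\pi^2}4\prod_{k\ge1}(1-a_kz)^2,\qquad
F_u(z)=\int\gamma(y^2z)\,\nu(dy).
\]
The second function describes the action
\[
H(\xi)=\frac12\sum_{e\in S}\xi_e^2-\sum_{e\in S}\Big(\cos(L\xi)_e-1+\frac12(L\xi)_e^2\Big)
\]
on the complex line through $u$. Namely, $1-\cos(\pi y\sqrt z)=2y^2z\,\gamma(y^2z)$ implies that
\begin{equation}\label{HF}
H\big(\pi\sqrt{2dz}\,u\big)=4d\,z\,F_u(z).
\end{equation}
A reversed spin corresponds to $\nu=\delta_1$ and $z=1$.

\begin{thm}\label{key}
For every admissible matrix and every unit vector $u$, the function $F_u$ has no zeros in $\{|z|\le1\}$, and
\[
|F_u(\ee^{i\theta})|\ge1+c\,\big(D(u)+\theta^2\big),\qquad|\theta|\le\pi .
\]
\end{thm}

The proof rests on two lemmas. The first reduces the problem to the real axis, and the second uses \eqref{form}. Note that $\gamma$ is positive and decreasing on $[0,2]$. Let $\gamma_*(x)=\min(\gamma(x),1.96)$.

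\begin{lemma}\label{cplx}
Let $z=\ee^{i\theta}$, $|\theta|\le\pi$, and $\chi=|\gamma(3z/4)|/\gamma(3z/4)$. Then
\[
\Re\big(\chi\gamma(xz)\big)\ge\gamma_*(x)+c\,\theta^2\,\mathbf 1_{\{x\ge0.27\}},\qquad 0\le x\le2 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $\theta\ge0$. The argument of $\chi\gamma(xz)$ is $\delta=2\sum_k\delta_k$, where $\delta_k=\arg(1-a_kxz)-\arg(1-3a_kz/4)$.

Suppose first that $x\ge0.27$. Put
\[
h=\sin^2\frac\theta2,\qquad p_k=\frac{4a_kxh}{|1-a_kxz|^2},\qquad \Pi=\prod_{k\ge1}(1-p_k).
\]
Since $|1-a_kxz|^2=(1-a_kx)^2+4a_kxh$, we have $|\gamma(xz)|=\gamma(x)/\Pi$. Moreover,
\[
\sin^2\delta_k=\frac{a_k^2(x-3/4)^2\sin^2\theta}{|1-a_kxz|^2\,|1-3a_kz/4|^2}
\le(1-h)\,\frac{(x-3/4)^2}x\;p_k\,\frac{a_k}{(1-3a_k/4)^2}.
\]
From $\sum_ka_k=\pi^2/24$ we get
\[
2\sum_k\frac{a_k}{(1-3a_k/4)^2}\le\frac{1/2}{(13/16)^2}+\frac{\pi^2/12-1/2}{(61/64)^2}<1.113 .
\]
By the Cauchy--Schwarz inequality,
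\begin{equation}\label{cos}
1-\cos\delta\le2\Big(\sum_k|\sin\delta_k|\Big)^2\le1.113\,\frac{(x-3/4)^2}x\,(1-h)\sum_kp_k .
\end{equation}
The identity $1-\Pi=\sum_kp_k\prod_{j>k}(1-p_j)$ yields
\[
\sum_kp_k\le(1-\Pi)\prod_{k\ge2}(1-p_k)^{-1}\le(1-\Pi)\,\ee^{Mh},\qquad M=\sum_{k\ge2}\frac{4a_kx}{(1-a_kx)^2}.
\]
If $x\le1$, then $M\le1$, so $(1-h)\ee^{Mh}\le1$, while $(x-3/4)^2/x<0.86$. If $1\le x\le2$, then
\[
M\le\frac{1/2}{(7/8)^2}+\frac{\pi^2/3-5/2}{(17/18)^2}<1.54,
\]
so $(1-h)\ee^{Mh}\le \ee^{0.54}/1.54<1.115$, while $(x-3/4)^2/x\le25/32$. In both cases \eqref{cos} gives $1-\cos\delta\le0.97(1-\Pi)$. Hence
\[
\Re\big(\chi\gamma(xz)\big)=\gamma(x)\frac{\cos\delta}\Pi\ge\gamma(x)\Big(1+0.03\,\frac{1-\Pi}\Pi\Big)\ge\gamma(x)+c\theta^2 ,
\]
because $1-\Pi\ge p_1\ge c\theta^2$.

Now let $0\le x\le0.27$. Write $a_kz/(1-a_kxz)=\xi_k+i\eta_k$, and note that $\eta_k\ge0$. We have $\partial_x\delta=-2\sum_k\eta_k\le0$, and $\delta=0$ at $x=3/4$. Thus $0\le\delta\le2\sum_k\arcsin(3a_k/4)<0.63$, and the real part is positive. Its logarithm is concave in $x$, since
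\begin{align*}
\partial_x^2\log\Re\big(\chi\gamma(xz)\big)
&=2\sum_k(\eta_k^2-\xi_k^2+2\xi_k\eta_k\tan\delta)-\frac{4(\sum_k\eta_k)^2}{\cos^2\delta}\\
&\le\frac{2\sum_k\eta_k^2-4(\sum_k\eta_k)^2}{\cos^2\delta}\le0 .
\end{align*}
It remains to check the endpoints. The value at $x=0$ is at least $(\pi^2/4)\cos0.63>1.96$. By the first part of the proof, the value at $x=0.27$ is at least $\gamma(0.27)>1.96$.
\end{proof}

\begin{lemma}\label{real}
We have $\int\gamma_*(y^2)\,\nu(dy)\ge1+cD(u)$.
\end{lemma}

\begin{proof}
The case $Lu=0$ is trivial. Otherwise, let $t_0=1-\alpha=7/11$ and choose $t>0$ so that the vector $v_e=(y_e-t)_+$ satisfies $|v|_1=2d\alpha t/t_0$. Put
\[
X=\sum_ev_ey_e=|v|^2+2d\alpha t^2/t_0 .
\]
Apply \eqref{form}, for the matrix $R$, to the vector $(v_e\operatorname{sgn}(Lu)_e)_{e\in S}$. Together with the Cauchy--Schwarz inequality, this gives $X^2\le2d\alpha|v|^2+t_0|v|_1^2=2d\alpha X$. So $X\le2d\alpha$. It follows that $t<1$ and
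\begin{equation}\label{tbound}
\int(1-t/y)_+^2\,\nu(dy)=\frac{|v|^2}{2d}\le\alpha\Big(1-\frac{t^2}{t_0}\Big).
\end{equation}
For $0<s<1$, define
\[
Q_s(y)=\frac1s-\frac{(1-s/y)_+^2}{s(1-s)}=
\begin{cases}1/s,&y\le s,\\[2pt] y^{-2}\big(1-(y-1)^2/(1-s)\big),&y\ge s.\end{cases}
\]
This function is nonincreasing in $s$. Inequality \eqref{tbound} is equivalent to
\begin{equation}\label{Qint}
\int Q_t\,d\nu\ge1+\frac{(t_0-t)^2}{t_0\,t(1-t)} .
\end{equation}
We will compare $Q_s(y)$ with $\gamma(y^2)=y^{-2}\big(1-\sin^2(\pi(y-1)/2)\big)$.

\emph{Case 1: $t\ge0.6$.} We have $Q_{0.6}\le5/3<\gamma_*(0.36)$ and $\pi^2/4<5/2$. These inequalities show that $\gamma_*(y^2)\ge Q_{0.6}(y)+c(y-1)^2$ on $[0,\sqrt2]$. The claim follows because $\int Q_{0.6}\,d\nu\ge\int Q_t\,d\nu\ge1$.

\emph{Case 2: $t<0.6$.} Let $s=\max(t,1/2)$. Since $D\le1$, it suffices to prove that
\begin{equation}\label{two}
\int Q_s\,d\nu\ge1+6.25\,(0.63-s)^2,\qquad Q_s(y)-\gamma_*(y^2)\le6.25\,(0.617-s)^2 .
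\end{equation}

If $t\ge1/2$, the first inequality follows from \eqref{Qint}, as $4/t_0>6.25$. If $t<1/2$, then for $y\le\sqrt2$ we have
\[
\frac{(y-1/2)_+}{\sqrt2-1/2}\le\frac{(y-t)_+}{\sqrt2-t},\qquad\text{and}\qquad
\frac{1-t^2/t_0}{(\sqrt2-t)^2}\le\frac1{2-t_0}.
\]
The last inequality is a rearrangement of $(\sqrt2t-t_0)^2\ge0$. Now \eqref{tbound} gives
\[
\int Q_{1/2}\,d\nu\ge2-\tfrac{16}{15}(\sqrt2-1/2)^2>1.108>1+6.25\cdot0.13^2 .
\]

We turn to the second inequality in \eqref{two}. The difference $Q_s-1.96$ is at most $0.04$, and it is negative if $s\ge0.52$, so it obeys the bound. It remains to consider $Q_s(y)-\gamma(y^2)$, and by monotonicity of $\gamma$ we may assume that $y\ge s$. Let $r=|y-1|\le1/2$ and $\mu=4(0.617-s)\le0.468$. Taylor's formula gives $\sin^2(\pi r/2)\le\pi^2r^2/4-1.86r^4$. Since $1/(1-s)\ge4s$,
\[
y^2\big(Q_s(y)-\gamma(y^2)\big)\le r^2(\mu-1.86r^2).
\]
If the right side is positive, write $r=x\sqrt{\mu/1.86}$ with $0<x<1$. The right side becomes $\mu^2x^2(1-x^2)/1.86$, and
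\[
x\sqrt{1-x^2}\le x(5-4x)/3\le0.85\,(1-0.502x)\le0.85\,(1-r)\le0.85\,y .
\]
The second inequality here holds because the corresponding quadratic has negative discriminant. We conclude that $Q_s(y)-\gamma(y^2)\le0.39\mu^2$, which proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Chebyshev's inequality, $\nu(y^2<0.27)\le5D$. Lemmas \ref{cplx} and \ref{real} give
\[
\Re\big(\chi F_u(\ee^{i\theta})\big)\ge1+cD+c\theta^2(1-5D)_+ ,
\]
and the stated bound follows with a smaller $c$. The function $F_u(z)/\gamma(3z/4)$ is analytic on the closed unit disc and has positive real part on its boundary. So it has no zeros in the disc.
\end{proof}

\section{Finite sets of bonds}\label{sec:finite}

Theorem \ref{key} controls perturbation coefficients through the following formula.

\begin{lemma}\label{coef}
Let $|S|=k$, and let $\phi$ be a centered Gaussian vector with admissible covariance $R=L^2$. Let $M$ be a monomial of degree $r$ and $G$ an entire function on $\mathbb C^S$. For $N\ge0$, put $N'=N+(k+r)/2$ and
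\[
J=[T^N]\,\E\Big[M(\phi)\,G\big((T\phi_e^2)_e\big)\exp\sum_{e\in S}V(\phi_e)\Big].
\]
Then, with $z=\ee^{i\theta}$ and $du$ the surface measure,
\begin{equation}\label{exact}
J=\frac{(\pi^2/2)^{(k+r)/2}\,\Gamma(N')}{2\,(2\pi)^{k/2}\,(4d)^N}
\int_{|u|=1}\int_{-\pi}^{\pi}\frac{M(Lu)\,G\big((\pi^2y_e^2z)_e\big)}{z^N\,F_u(z)^{N'}}\,\frac{d\theta}{2\pi}\,du .
\end{equation}
If $\|G\|$ is the maximum of $|G|$ on the polydisc of radius $2\pi^2$, then
\begin{equation}\label{abs}
|J|\le\frac{C^{k+r}\|G\|}{(4d)^N}\int_{-\pi}^\pi\int_{\R^S}|M(L\eta)|\,|\eta|^{2N}
\exp\Big(-|\eta|^2\big(1+cD(\eta/|\eta|)+c\theta^2\big)\Big)\,d\eta\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=L\xi$ with $\xi$ standard Gaussian, and use polar coordinates $\xi=\rho u$. For fixed $\xi$, compute the coefficient of $T^N$ by Cauchy's formula after the substitution $T=2d\pi^2z/\rho^2$. By \eqref{HF},
\[
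-\frac{\rho^2}2+\sum_eV(\phi_e)=-\frac{H(\sqrt T\xi)}T=-\frac2{\pi^2}\,\rho^2F_u(z).
\]
We have $F_u(0)=\pi^2/4$, so $\Re F_u(z)\ge1$ on a small circle, uniformly in $u$. On this circle we can integrate over $\rho$ first, which produces the gamma factor and the power of $F_u$. Theorem \ref{key} allows us to move the contour to $|z|=1$. This proves \eqref{exact}.

To get \eqref{abs}, take absolute values, use the lower bound on $|F_u|$, and restore the radial variable by means of $\Gamma(N')x^{-N'}=2\int_0^\infty\rho^{2N'-1}\ee^{-x\rho^2}d\rho$.
\end{proof}

For a set $S$ of $k$ bonds, let $h(S)=0$ if $S$ is a star, and $h(S)=\max(1,k-2d)$ otherwise. Let
\[
t(S)=\sum_{\cT}\prod_{e\in S}(\deg e)!\prod_{\{e,f\}\in\cT}|K_m(e,f)|,
\]
where the sum is over trees with vertex set $S$.

\begin{propo}\label{act}
For all $m>0$, $j\ge1$, all sets $S$ of $k$ bonds and all multi-indices $a$ on $S$,
\[
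\big|[T^j\psi^a]\zeta(S;\psi)\big|\le C^{k+|a|}\,w_j\,j^{(|a|-h(S))/2}\,t(S).
\]
The coefficient vanishes unless $k\le j$ and $|a|\le4j$.
\end{propo}

\begin{proof}
The last claim holds because $g$ is divisible by $T$ and $[T^j]g$ has degree at most $4j$.

\emph{Step 1: derivatives.} Fix a tree $\cT$ in \eqref{tree}, and let $q_e=\deg e+a_e$. We have to estimate
\[
\frac1{a!}\,[T^j]\int\E_s\prod_eg^{(q_e)}(\phi_e)\,ds .
\]
We may replace $g$ by $\ee^V$. Indeed, all $q_e$ are positive except when $k=1$ and $a=0$, and in that case only the constant term changes. The derivative $(\ee^V)^{(q)}$ is a sum over partitions of a $q$-element set. Each term is $\ee^V$ times a product with one factor $V^{(i)}$ for each block of size $i$. We can write
\[
V^{(i)}(x)=T^{p_i}x^{r_i}G_i(Tx^2),\qquad 1\le p_i\le i,\quad 0\le r_i\le3,\quad \frac{r_i}2-p_i=1-\frac i2\le\frac12,
\]
where $G_i$ is entire and $|G_i|\le C$ on the disc of radius $2\pi^2$. For $i\le4$ take $p_i=1$ and $r_i=4-i$. For $i>4$ take $r_i\in\{0,1\}$ with the parity of $i$.

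Fix a partition at each $e$, and let $\ell_e$ be its number of blocks. Let $p$ be the sum of the $p_i$ over all blocks. The resulting term vanishes unless $N=j-p\ge0$. In that case $\ell_e\le j$, and \eqref{abs} applies. Here and below, all constant factors are bounded by $C^{k+|a|}$, because $|q|=2(k-1)+|a|$.

\emph{Step 2: integration.} Split the $\eta$-integral in \eqref{abs} according to the pair $(B,b)$ which Lemma \ref{geom} assigns to $\eta/|\eta|$. Put $B=\emptyset$ in the region where $D>D_0$. There are at most $Ck$ regions.

Suppose that $B$ is a star. The paths in $\cT$ that join elements of $B$ contain at least $2d-1$ edges in total. Fix a set $\cT_B$ of $2d-1$ of them. If $l$ is on the path from $e$ to $f$, then $1-s_l\le1-s_{ef}$. So Lemma \ref{geom} gives
\[
|\eta|^2D\ge c\Big(\sum_{e\notin B}(L\eta)_e^2+|\eta_\perp|^2+|\eta|^2\sum_{l\in\cT_B}(1-s_l)\Big).
\]
We bound the factors of $M(L\eta)$ that belong to $B$ by $|\eta|^{r_B}$, where $r_B$ is their total degree. For $e\notin B$ we use $|x|^{r}\ee^{-cx^2}\le(C\ell_e)^{3\ell_e/2}$, valid for $r\le3\ell_e$.

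We then extend the $\eta$-integral to all of $\R^S$. By rotation invariance it no longer depends on the direction of $Lb$, so that direction may be taken independent of $s$. Integration over $\theta$ gives a factor $C(1+|\eta|)^{-1}$. Integration over each $s_l$, $l\in\cT_B$, gives $C(1+|\eta|)^{-2}$. We are left with
\begin{equation}\label{left}
\int_{\R^k}|\eta|^{2N+r_B}(1+|\eta|)^{1-4d}\,\ee^{-|\eta|^2-c|\eta_\perp|^2}\,d\eta .
\end{equation}
When $B=\emptyset$, the factor $\ee^{-cD_0|\eta|^2}$ leads to the same bounds, with $r_B=0$ and an arbitrary direction.

For $\mu,\rho\ge0$, splitting the integral at $x=\rho^2+1$ shows that
\[
\int_{\rho^2}^\infty x^\mu \ee^{-x}(x-\rho^2)^{-1/2}\,dx\le C(1+\rho)\,\Gamma(\mu+1/2).
\]
Use this with $x=|\eta|^2$, $\rho=|\eta_\perp|$ and $2\mu=(2N+r_B+1-4d)_+$. It follows that \eqref{left} is at most $C^k\Gamma(\max(Y,1/2))$, where $Y=N+r_B/2+1-2d$. We have $1-2d\le Y\le3j/2$ and $|Y-j|\le C(1+|q|)$. By Stirling's formula,
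\[
\Gamma(\max(Y,1/2))\le C^{1+|q|}\,\Gamma(j)\,j^{Y-j}.
\]

\emph{Step 3: powers of $j$.} Let $q_B=\sum_{e\in B}q_e$. The properties of $p_i$ and $r_i$ give
\[
Y-j\le\frac{q_B}2+1-2d-\sum_{e\notin B}\ell_e .
\]
For $1\le\ell\le j$ we have $\ell^{3\ell/2}j^{-\ell}\le\ell^{\ell/2+1}j^{-1}$. Thus, if all $q_e$ are positive, our term is at most
\[
C^{k+|a|}\,w_j\;j^{\,q_B/2+1-2d-(k-|B|)}\prod_{e\in S}\ell_e^{\ell_e/2+1}.
\]
If $B$ is a star, at most $2d-1$ edges of $\cT$ have both ends in $B$, so $q_B\le(k-1)+(2d-1)+|a|$. The exponent of $j$ is then at most $(|a|-k+2d)/2=(|a|-h(S))/2$. If $B=\emptyset$, the exponent is $1-2d-k\le-h(S)/2$. In the exceptional case $k=1$, $a=0$, we have $B=\emptyset$ and the bound is $Cw_jj^{1-2d}$, which also suffices.

A $q$-element set has at most $\ell^q/\ell!$ partitions into $\ell$ blocks. So the sum of $\ell^{\ell/2+1}$ over its partitions is at most $C^qq!$. Finally, $q_e!/a_e!\le2^{q_e}(\deg e)!$. Summation over $\cT$ completes the proof.
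\end{proof}

The stars supply the main term.

\begin{propo}\label{star}
Let $B$ be a star and $m=n^{-d-3}$. Then $[T^n]\zeta(B;0)=(A_d+O(n^{-1/2}))\,w_n$.
\end{propo}

\begin{proof}
Let $Z_S=\E\exp\sum_{e\in S}V(\phi_e)$. The cumulant $\zeta(B;0)$ equals $Z_B$ plus a fixed polynomial in the series $Z_S$, $S\subsetneq B$. Such a set $S$ contains no star, so $D>D_0$ in all directions. By \eqref{exact} and Theorem \ref{key},
\[
|[T^j]Z_S|\le Cj!\,(4d)^{-j}(1+c)^{-j}.
\]
A bound of this form is preserved under products, since $\sum_ii!\,(j-i)!\le3j!$. Hence only $Z_B$ matters. By \eqref{exact},
\begin{equation}\label{ZB}
[T^n]Z_B=\frac12\Big(\frac\pi4\Big)^d\frac{\Gamma(n+d)}{(4d)^n}\int_{|u|=1}\int_{-\pi}^\pi\big(zF_u(z)\big)^{-n}F_u(z)^{-d}\,\frac{d\theta}{2\pi}\,du .
\end{equation}

The entries of $K-K_m$ are bounded by
\begin{equation}\label{eps}
\varepsilon(m):=\int\frac{m^2}{\cE(\omega)+m^2}\le\frac m2\int\cE(\omega)^{-1/2}\le Cm .
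\end{equation}
The restriction of $K$ to $B$ is positive definite. So replacing $K_m$ by $K$ changes $L$ and $F_u$ by $O(m)$. Since $|F_u|\ge1$ for both matrices, \eqref{ZB} changes by $O(n^{d+1}m\,w_n)=O(n^{-2}w_n)$. We may therefore take $R$ to be the restriction of $K$.

Let $b$ be a spike on $B$, and write $u=\pm\sqrt{1-|v|^2}\,b+v$ with $v\perp b$. Then $D(u)\ge1-|Lu|^2\ge(1-\lambda)|v|^2$, so
\[
|zF_u(z)|\ge1+c(|v|^2+\theta^2).
\]
The points $\pm\pi\sqrt{2d}\,b$ are critical points of $H$, with value $4d$ and Hessian $I-2R$. By \eqref{HF},
\[
zF_u(z)=1+\frac{\pi^2}4\Big(\frac{\theta^2}4+\langle v,(I-2R)v\rangle\Big)+O\big(|\theta|^3+|v|^3\big).
\]
By Lemma \ref{Klemma} (i), $I-2R$ is positive definite on $b^\perp$, with determinant $(\pi A_d)^{-2}$. Laplace's method at the two points $(u,\theta)=(\pm b,0)$ shows that the double integral in \eqref{ZB} equals
\[
2A_d\Big(\frac4{\pi n}\Big)^d\big(1+O(n^{-1/2})\big).
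\]
The proposition follows.
\end{proof}

\section{Infinite volume}\label{sec:infinite}

\begin{thm}\label{main}
For every $d\ge2$, the coefficients of the spin-wave expansion satisfy
\[
c_n=\Big(A_d+O\big(n^{-1/2}(\log n)^{2d}\big)\Big)\frac{(n-1)!}{(4d)^n},\qquad n\to\infty,
\]
where $A_d>0$ is defined in \eqref{lam} and \eqref{Ad}.
\end{thm}

We will prove the formula with a mass that depends on $n$, and then remove the mass. This takes three lemmas. In all of them $n$ is large, and
\[
m=n^{-d-3},\qquad \tau=4d\,\ee\,n^{-1-2/n},\qquad \rho_p=n^{-(p-2)_+},\qquad \epsilon_n=n^{-1/2}\log n .
\]
By Stirling's formula,
\begin{equation}\label{scale}
c\,n^{-5/2}\le w_n\tau^n\le C\,n^{-5/2}.
\end{equation}
On polynomials in $T$ and $\psi$, taken modulo $T^{n+1}$, we use the norm
\[
\Big\|\sum_{j,a}f_{j,a}T^j\psi^a\Big\|=\sum_{j\le n}\sum_a|f_{j,a}|\,\tau^j\rho_{|a|}.
\]
It is submultiplicative because $\rho_{p+q}\le\rho_p\rho_q$. Let
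\[
\beta_j=\tau^j\,[\![\,|[T^j]\zeta(\cdot\,;0)|\,]\!],\qquad
\beta_j^*=\tau^j\,\Big[\!\!\Big[\sum_a\rho_{|a|}\big|[T^j\psi^a]\zeta(\cdot\,;\psi)\big|\Big]\!\!\Big]\ge\beta_j .
\]

\begin{lemma}\label{small}
We have
\[
\sum_{j\le n/2}(3/2)^j\beta_j^*\le C\epsilon_n,\qquad \max_{n/2<j\le n}\beta_j\le Cw_n\tau^n,\qquad \sum_{j\le n}\beta_j^*\le C\epsilon_n .
\]
\end{lemma}

\begin{proof}
For a star, $t(S)\le C$. In general, \eqref{l1} and \eqref{cayley} give
\begin{equation}\label{tsum}
\sum_{S\ni e,\ |S|=k}t(S)\le C^k(\log n)^{k-1}.
\end{equation}
There are at most $2^{k+p}$ multi-indices on $S$ with $|a|=p$, and $\sum_pC^pj^{p/2}\rho_p\le Cj$ for $j\le n$. By Proposition \ref{act},
\[
\beta_j\le w_j\tau^j\Theta_j,\qquad\beta_j^*\le j\,w_j\tau^j\Theta_j,\qquad
\Theta_j=C+\sum_{k=1}^jC^k(\log n)^{k-1}j^{-\max(1,k-2d)/2}.
\]
We have $\Theta_j\le(C\log n)^j$ for all $j$, and $\Theta_j\le C$ for $j>\sqrt n$. Also $w_j\tau^j\le\ee\,(j/n)^j$. Hence $\beta_j^*\le(C\epsilon_n)^j$ for $j\le\sqrt n$, and $\beta_j^*\le Cj2^{-j}$ for $\sqrt n<j\le n/2$. This proves the first bound.

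The ratio $w_{j+1}\tau^{j+1}/(w_j\tau^j)=\ee jn^{-1-2/n}$ exceeds $1$ for $j>n/2$, which gives the second bound. For the same reason, $\sum_{n/2<j\le n}\beta_j^*\le Cn^2w_n\tau^n\le Cn^{-1/2}$. The third bound follows.
\end{proof}

\begin{lemma}\label{massive}
We have $[T^n]P_m=\big(A_d+O(n^{-1/2}(\log n)^{2d})\big)w_n$.
\end{lemma}

\begin{proof}
The series $P_m$ is given by \eqref{mayer} at $\psi=0$, with the sum taken over all tuples modulo translation.

Consider $r=1$. There is one star modulo translation, and Proposition \ref{star} gives its contribution. By Proposition \ref{act} and \eqref{tsum}, the other sets contribute at most
\[
w_n\sum_{k\ge1}C^k(\log n)^{k-1}n^{-\max(1,k-2d)/2}\le Cw_n\,n^{-1/2}(\log n)^{2d}.
\]

For $r\ge2$, \eqref{mayerbound} bounds the contribution by $\tau^{-n}C^r\sum_{j_1+\dots+j_r=n}\beta_{j_1}\cdots\beta_{j_r}$. We separate the terms in which some $j_i$ exceeds $n/2$ from the others. Lemma \ref{small} then gives
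\[
\sum_{j_1+\dots+j_r=n}\beta_{j_1}\cdots\beta_{j_r}\le Cr\,w_n\tau^n(C\epsilon_n)^{r-1}+(2/3)^n(C\epsilon_n)^r .
\]
In view of \eqref{scale}, all $r\ge2$ together contribute $O(\epsilon_nw_n)$.
\end{proof}

\begin{lemma}\label{massless}
For all $0<m'<m$ we have $\|P_{m'}-P_m\|\le Cm$.
\end{lemma}

\begin{proof}
For $a\ne0$, let $U_a$ be the infinite volume limit of $[\psi^a]\log\Xi_\Lambda(\psi)$, computed with mass $m$. It is a series in $T$ and is invariant under translations of $a$. It vanishes when $|a|$ is odd, and contains no power of $T$ below $|a|/4$. Let $u_p$ be the sum of $\|U_a\|$ over multi-indices with $|a|=p$, modulo translation. By \eqref{mayer}, \eqref{mayerbound} and Lemma \ref{small},
\begin{equation}\label{U}
\sum_{p\ge2}\rho_pu_p\le\sum_{r\ge1}\Big(C\sum_{j\le n}\beta_j^*\Big)^r\le C\epsilon_n .
\end{equation}

The kernel $K'=K_{m'}-K_m$ is summable and nonnegative definite. A field with covariance $K_{m'}$ is the sum of $\phi$ and an independent Gaussian field $\psi$ with covariance $K'$. We integrate over $\phi$ first and expand in cumulants with respect to $\psi$. This gives
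\[
P_{m'}-P_m=\sum_{v\ge1}\frac1{v!}\sum_{(a_1,\dots,a_v)/\Z^d}U_{a_1}\cdots U_{a_v}\,\operatorname{cum}(\psi^{a_1},\dots,\psi^{a_v}).
\]
At each order in $T$ the sums converge absolutely, which justifies the passage to infinite volume.

Fix the translation class of each $a_i$, and let $2\ell=\sum_i|a_i|$. Modulo $T^{n+1}$ we may assume that $2\ell\le4n$, and we have $\ell\ge v$. By Wick's theorem, the cumulant is a sum over connected pairings. Their number is at most
\[
(2\ell)^\ell\le v!\,\ee^{2\ell}(4n)^{\ell-v}.
\]
Each pairing is a connected graph with $v$ vertices and $\ell$ lines. Write the lines as Fourier integrals and sum over the relative positions of the vertices. This fixes the momenta on the $v-1$ lines of a spanning tree, and leaves the other momenta free. The entries of the symbol of $K'$ are bounded by $m^2/(\cE+m^2)\le1$. So the result is at most $\varepsilon^{\ell-v+1}$ in absolute value, where $\varepsilon=\varepsilon(m)$ is defined in \eqref{eps}.

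Since $\ell-v=\sum_i(|a_i|/2-1)$, we obtain
\[
\|P_{m'}-P_m\|\le\varepsilon\sum_{v\ge1}\Big(\sum_{p\ge2}u_p\,\ee^p\,(4n\varepsilon)^{p/2-1}\Big)^v .
\]
For large $n$ we have $4\ee^2n^3\varepsilon\le1$, and hence $\ee^p(4n\varepsilon)^{p/2-1}\le\ee^2\rho_p$. By \eqref{U}, the inner sum is at most $1/2$. Thus $\|P_{m'}-P_m\|\le\varepsilon\le Cm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m'\to0^+$ in Lemma \ref{massless}. By \eqref{cn} and \eqref{scale},
\[
|c_n-[T^n]P_m|\le Cm\tau^{-n}\le Cn^{-d-1/2}w_n .
\]
Together with Lemma \ref{massive}, this is the assertion.
\end{proof}

\section{The Borel transform}\label{sec:borel}

Classical Borel summability of \eqref{series} would require the function $\mathcal B(t)=\sum_{n\ge1}c_nt^n/n!$ to continue analytically along the whole positive axis.

\begin{corol}\label{borel}
Let $d\ge2$. The series $\sum_nc_nT^n$ has radius of convergence zero, and $c_n>0$ for all large $n$. The series $\mathcal B$ has radius of convergence $4d$, and
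\[
\mathcal B(t)+A_d\log\Big(1-\frac t{4d}\Big)
\]
extends continuously to $\{|t|\le4d\}$. In particular, $\mathcal B(t)\to\infty$ as $t\uparrow4d$, so \eqref{series} is not Borel summable in the classical sense.
\end{corol}

\begin{proof}
By Theorem \ref{main}, $(4d)^nc_n/n!=A_d/n+O(n^{-3/2}(\log n)^{2d})$, and the error is summable.
\end{proof}

\begin{remark}
The existence of a critical point with a reversed spin does not by itself force divergence. The classical Heisenberg chain has such critical points. Its free energy is $\log(T/2)+\log(1-\ee^{-2/T})$, and all coefficients of positive order in its expansion vanish. Our proof uses both the form of the cosine and inequality \eqref{form}. It does not cover $O(N)$ models with $N\ge3$ or lattice gauge theories.
\end{remark}

\end{document}
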